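\documentclass[oneside,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\eps}{\varepsilon}

\title[Monkey walks with arbitrary memory]{Random walks with preferential relocations and arbitrary memory: limit theorems under optimal moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Markov process which, at the epochs of a renewal process, jumps back to a past position chosen according to a memory kernel. Limit theorems for this ``monkey walk'' are known for two parametric families of kernels, under at least eight moments on the run-lengths, or four for the steepest kernels.

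We prove a central limit theorem for every memory kernel, assuming that the run-length distribution is arithmetic or spread out and has a third moment. We also prove it, with explicit centring and variance, for every run-length distribution with a third moment when the logarithm of the integrated kernel is eventually concave or convex. The third moment is necessary, and below it we find a transition between stable and Gaussian fluctuations. The theorem is false if the kernel and the run-length distribution are both arbitrary: we give an example with an arcsine limit.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

A \textbf{monkey walk} follows a given Markov process $Z$ during runs of random length. At the end of each run, it picks a time in its past and restarts from the position it occupied then.

The model is due to Boyer and Solis-Salas \cite{BSS14}, for a uniform choice of the past time. Boyer, Evans and Majumdar \cite{BEM17} introduced memory kernels, for Brownian runs of exponential length. Mailler and Uribe Bravo \cite[Theorem 1]{MUB19} proved a limit theorem for general $Z$ and general run-lengths $L$. They assume that $\E L^8<\infty$ and that the kernel is one of
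\[\mu_1(x)=\frac\alpha x(\log x)^{\alpha-1}e^{\beta(\log x)^\alpha},\qquad \mu_2(x)=\gamma\delta x^{\delta-1}e^{\gamma x^\delta},\]
with $\delta\le1/2$. Boci and Mailler \cite{BM24} then treated $\mu_2$ for $\delta>1/2$. They need $\max\{8,\lfloor 1/(1-\delta)\rfloor+1\}$ moments when $\delta<1$, and four when $\delta\ge1$. They expected that a limit theorem would survive heavier tails, though without a simple centring.

\medskip
\textbf{The contribution of this paper} is to remove the parametric form of the kernel and to determine the right moment assumption. Three moments suffice. Two suffice if the kernel is steep, or if $Z$ has no drift. We also show that the third moment cannot be dispensed with in general, and that some restriction on the pair formed by the kernel and the run-length law is needed.

\medskip
\textbf{Related work and methods.} Large deviations are studied in \cite{BM21}, and variants with an impurity or with killing in \cite{AM26,BeM26}. We start from the observation of \cite{MUB19} that the position at time $t$ is distributed as $Z$ at an independent random time. The proofs in \cite{MUB19,BM24} then condition on the run-lengths and expand the kernel. We instead keep the run-lengths random and use a martingale, as Sethuraman and Varadhan \cite{SV05} do in their proof of Dobrushin's theorem for inhomogeneous Markov chains. Here the increments are unbounded, and we have no a priori lower bound on the variance. The main new step (Proposition~\ref{prop:long}) bounds the effect of a long run in terms of the variance itself.

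\subsection{Definition of the model}
Time is continuous or discrete. Let $Z$ be a Markov process on $\mathbb R^d$ started at a fixed point. In discrete time, set $Z(u)=Z(\lfloor u\rfloor)$. Let $L,L_1,L_2,\ldots$ be i.i.d.\ positive times with law $\varphi$ and finite mean $m$. Put $T_0=0$ and $T_n=L_1+\cdots+L_n$.

A \emph{memory kernel} is a locally finite measure $\mu$ on the set of times such that $M(x):=\mu([0,x))>0$ for all $x>0$. We identify $\mu$ with its density when it has one, and we write $H=\log M$.

The monkey walk $X$ evolves as $Z$ on $[0,T_1)$. At time $T_n$, it draws a time $R_n$ with law $\mu(\cdot\cap[0,T_n))/M(T_n)$, independently of everything else given $T_n$. On $[T_n,T_{n+1})$ it then follows a fresh copy of $Z$ started at $X(R_n)$.

Let $\Pi$ be the union of $\{0\}$ and a Poisson process on $(0,\infty)$ with mean measure $dH$, independent of the run-lengths. Thus
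\begin{equation}\label{eq:void}
\P(\Pi\cap[a,b)=\emptyset)=M(a)/M(b)\qquad(0<a<b).
\end{equation}
Given $t\geq 0$, let $\Pi_t=(\Pi\cap[0,t))\cup\{t\}$. With $\sup\emptyset=0$, define
\[Y(a,b)=\sup\{x-a:x\in\Pi_t\cap[a,b)\},\qquad S(t)=\sum_{i\ge1}Y(T_{i-1},T_i).\]
We call $S(t)$ the \textbf{clock}. Lemma~\ref{lem:clock} shows that $X(t)$ has the law of $Z(S(t))$, with $Z$ and $S(t)$ independent.

\subsection{Central limit theorem}
The law $\varphi$ is \emph{arithmetic} if it is carried by the multiples of some positive number, which is automatic in discrete time. It is \emph{spread out} if one of its convolution powers has an absolutely continuous component. We work in either of two settings, each with its own centring $s(t)$ and scale $\sigma(t)$.

\medskip\noindent\textbf{(A) Arbitrary kernel.} The law $\varphi$ is arithmetic or spread out. We set $s(t)=\E S(t)$ and $\sigma(t)^2=\Var S(t)$.

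\medskip\noindent\textbf{(B) Arbitrary run-length law.} Time is continuous, $\mu$ has a density, and $h:=\mu/M$ is eventually monotone. Let $\e$ be a standard exponential variable independent of $L$. For $z\ge0$, with $\e/0=\infty$, put
\[Y_z=(L-\e/z)_+,\qquad c(z)=\E Y_z/m,\qquad D_z=Y_z-c(z)L,\qquad w(z)=\E D_z^2/m.\]
We set
\[s(t)=\int_0^tc(h(u))\,du,\qquad\sigma(t)^2=\int_0^tw(h(u))\,du.\]

\medskip
We call $\mu$ \emph{steep} if $\liminf_{t\to\infty}M(t+x)/M(t)>1$ for some $x>0$. In setting (B), this means that $\lim h>0$. Our moment assumption is
\begin{equation}\tag{Mom}
\E L^3<\infty,\qquad\text{or}\qquad\E L^2<\infty\text{ and $\mu$ is steep.}
\end{equation}

\begin{theorem}\label{th:clock}
Assume (A) or (B), and $\E L^2<\infty$.
\begin{enumerate}
\item[(a)] If $s(t)\to\infty$, then $S(t)/s(t)\to1$ in probability.
\item[(b)] Under (Mom), we have $\sigma(t)^2=O(1+s(t))$. Moreover, along every sequence of times on which $\sigma(t)\to\infty$,
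\[\frac{S(t)-s(t)}{\sigma(t)}\dto\mathcal N(0,1).\]
\end{enumerate}
\end{theorem}

For the position of the walker we keep the hypotheses of \cite{MUB19} on $Z$:
\begin{description}
\item[(Ergodicity)] $(Z(u)-b_u)/a_u\dto\Gamma$ as $u\to\infty$.
\item[(Scaling)] There are finite functions $f$ and $g$ such that, whenever $u_n\to\infty$ and $x_n\to x$,
\[\frac{a_{u_n+x_n\sqrt{u_n}}}{a_{u_n}}\to f(x),\qquad\frac{b_{u_n+x_n\sqrt{u_n}}-b_{u_n}}{a_{u_n}}\to g(x).\]
\end{description}

\begin{theorem}\label{th:walk}
Assume (A) or (B), $\E L^2<\infty$, $s(t)\to\infty$ and (Ergodicity).
\begin{enumerate}
\item[(a)] Under (Mom) and (Scaling), along every sequence $t\to\infty$ on which $\sigma(t)^2/s(t)$ converges to some $v$,
\[\frac{X(t)-b_{s(t)}}{a_{s(t)}}\dto f(\Omega)\Gamma+g(\Omega),\]
where $\Omega\sim\mathcal N(0,v)$ is independent of $\Gamma$.
\item[(b)] If $b\equiv0$ and $a$ is regularly varying, then $X(t)/a_{s(t)}\dto\Gamma$, with no further assumption.
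\end{enumerate}
\end{theorem}

The ratio $\sigma^2/s$ is bounded, so (a) describes all subsequential limits. The next result makes $s$ and $\sigma$ more explicit. Let $\lambda$ be Lebesgue measure on $[0,\infty)$ in continuous time, and counting measure on $\{0,1,\ldots\}$ in discrete time. Let $B$ have law $m^{-1}\P(L>x)\lambda(dx)$, and set $\kappa_2=\E B$ and $\kappa_3=\E B^2$. In continuous time, $\kappa_i=\E L^i/(im)$.

\begin{proposition}\label{prop:const}
(a) In setting (A), if $\varphi$ is spread out and $\E L^2<\infty$, then
\[s(t)=\int_0^t\Big(1-\E\Big[\frac{M(u)}{M(u+B)}\Big]\Big)du+O(1).\]
(b) Suppose that $\E L^3<\infty$, $H(t)\to\infty$ and $h_1(t):=H(t+1)-H(t)\to0$. Assume either (B), or (A) with $\varphi$ spread out, or (A) in discrete time with $\varphi$ of span $1$. Then
\[s(t)=\kappa_2H(t)+O\Big(1+\int_1^th_1(u)^2du\Big),\qquad\sigma(t)^2=\kappa_3H(t)+o(H(t)).\]
\end{proposition}

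\subsection{Examples}
The kernels $\mu_1$ and $\mu_2$, modified on a bounded interval if needed, satisfy (B).

\smallskip
\textbf{The kernels $\mu_1$, and $\mu_2$ with $\delta<1$.} Theorem~\ref{th:walk}(a) holds with $v=\kappa_3/\kappa_2$ as soon as $\E L^3<\infty$. For $\mu_1$, and for $\mu_2$ with $\delta<2/3$, we have $s=\kappa_2H+o(\sqrt H)$. This gives \cite[Theorem 1]{MUB19} with three moments in place of eight. For $2/3\le\delta<1$, the integral $s(t)$ replaces the expansion in \cite{BM24}, and the moment assumption no longer deteriorates as $\delta\uparrow1$.

\smallskip
\textbf{The kernel $\mu_2$ with $\delta\ge1$.} Two moments suffice. For $\delta=1$ we get $s(t)=c(\gamma)t+O(1)$ and $\sigma(t)^2\sim w(\gamma)t$. As $z\to\infty$, $zD_z\to L/m-\e$ in $L^2$, so $w(z)\sim\E L^2/(m^3z^2)$. The clock thus has Gaussian fluctuations of order $t^{3/2-\delta}$ for $1<\delta<3/2$, and of order $\sqrt{\log t}$ for $\delta=3/2$.

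\smallskip
\textbf{Other kernels.} Setting (B) contains, for instance, $\exp(x/\log(2+x))$ and $\exp(e^x)$. Setting (A) also allows kernels that oscillate, vanish on long intervals, or have atoms.

\begin{remark}[On the constants]
Our constants differ from those printed in the arXiv versions of \cite{MUB19,BM24} in three places. For $\mu_1$ with $\beta>0$, $H(t)\sim\beta(\log t)^\alpha$ carries a factor $\beta$. In discrete time, $\kappa_2=\E[L(L-1)]/(2m)$ and $\kappa_3$ changes likewise; indeed the walker never moves if $L\equiv1$. For $\delta\ge1$, our formulas contain factors $1/m$ that are absent from the centring in \cite{BM24}.
\end{remark}

\subsection{Sharpness of the assumptions}
One would like Theorem~\ref{th:clock}(b) to hold for all $\mu$ and $\varphi$ at once, and with fewer moments. Neither is possible.

\begin{theorem}\label{th:sharp}
(a) Assume (B) with $h(t)\to0$ and $H(t)\to\infty$, and suppose that $\E L^3=\infty$. Then there is no deterministic centring $\tilde s$ and no sequence $t\to\infty$ along which $(S(t)-\tilde s(t))/\sqrt{H(t)}$ is tight.

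(b) There are a law $\varphi$ with two-point support, a locally bounded kernel $\mu$ and times $t_j\to\infty$ such that $m\,(t_j-S(t_j))/t_j^{2/3}$ converges in distribution to the arcsine law on $[0,1]$.
\end{theorem}

Both parts apply to the walker itself: the process $Z(u)=u$ satisfies (Ergodicity) and (Scaling) with $a_u=\sqrt u$ and $b_u=u$, and then $X(t)$ has the law of $S(t)$. In particular, the third moment is necessary for each kernel considered in \cite{MUB19}.

\begin{remark}[An equivalence]
Let $\varphi$ be arithmetic or spread out. Then the convergence in Theorem~\ref{th:clock}(b) holds for every kernel if and only if $\E L^3<\infty$. To see the necessity, take $\mu=\delta_0$. Then $S(t)$ is the age of the renewal process, which converges in law (along multiples of the span in the arithmetic case). If $\E L^3=\infty$, the limit has infinite variance, so $S(t)$ is tight while $\sigma(t)\to\infty$.
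\end{remark}

Between two and three moments, the limit depends on whether runs longer than $1/h(t)$ occur before time $t$.

\begin{theorem}\label{th:heavy}
Assume (B) with $h(t)\to0$ and $H(t)\to\infty$. Suppose that $\P(L>x)\sim x^{-p}$ with $2<p<3$.
\begin{enumerate}
\item[(a)] If $t\,h(t)^p\to0$, then $(S(t)-s(t))/H(t)^{1/(p-1)}$ converges to the $(p-1)$-stable law with characteristic function $\exp\big(m^{-1}\int_0^\infty(e^{i\theta x}-1-i\theta x)x^{-p}dx\big)$.
\item[(b)] If $t\,h(t)^p\to\infty$, then $(S(t)-s(t))/\sigma(t)\dto\mathcal N(0,1)$.
\end{enumerate}
\end{theorem}

For $\mu_2$, the transition is at $\delta=1-1/p$. We do not determine the limit laws when $\E L^2=\infty$. Nor do we decide which laws $\varphi$ outside setting (A) satisfy the central limit theorem for every kernel.

\subsection{Plan of the paper}
Section~\ref{sec:clock} relates the walk to the clock and deduces Theorem~\ref{th:walk} from Theorem~\ref{th:clock}. Sections~\ref{sec:A} and~\ref{sec:B} prove Theorem~\ref{th:clock} and Proposition~\ref{prop:const} in settings (A) and (B) respectively. Section~\ref{sec:sharp} proves Theorems~\ref{th:sharp} and~\ref{th:heavy}. The estimate on long runs is postponed to Section~\ref{sec:long}.

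Throughout, $U=\sum_{n\ge0}\varphi^{*n}$ is the renewal measure and $\tau=\min\{n:T_n>t\}$. The letter $C$ denotes constants that do not depend on $t$.

\section{The clock}\label{sec:clock}
The following lemma restates \cite[Sections 2.4 and 3.1]{MUB19} in terms of $\Pi$. We prove it because our kernels are more general.

\begin{lemma}\label{lem:clock}
For each $t$, $X(t)$ has the law of $Z(S(t))$, where $S(t)$ is independent of $Z$.
\end{lemma}
\begin{proof}
Condition on the run-lengths. Let $Y_i=\sup\{x-T_{i-1}:x\in\Pi\cap[T_{i-1},T_i)\}$. These variables are independent, and
\begin{equation}\label{eq:S}
S(t)=Y_1+\cdots+Y_{\tau-1}+t-T_{\tau-1}.
\end{equation}
The claim is clear for $t<T_1$. Suppose it holds for all $t<T_n$.

By \eqref{eq:void}, $R=\max(\Pi\cap[0,T_n))$ has the law of $R_n$. If $R=x\in[T_{i-1},T_i)$, then $Y_1+\cdots+Y_n=Y_1+\cdots+Y_{i-1}+x-T_{i-1}$. Conditioning on $R=x$ does not affect $Y_1,\ldots,Y_{i-1}$, so this sum then has the law of $S(x)$. Since $R_n$ is independent of the earlier trajectory, $X(R_n)$ has the law of $Z(Y_1+\cdots+Y_n)$. The Markov property extends the claim to $[T_n,T_{n+1})$.
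\end{proof}

\subsection{Proof of Theorem~\ref{th:walk}}
For (a), we have $(S(t)-s(t))/\sqrt{s(t)}\dto\Omega$ along the sequence. If $v>0$, this is Theorem~\ref{th:clock}(b). If $v=0$, it follows from Chebyshev's inequality in setting (A), and from Proposition~\ref{prop:id} below with $r=\sqrt{s}$ in setting (B).

By Skorokhod's representation, we may assume that this convergence is almost sure, and take $Z$ independent. For deterministic $u_n\to\infty$ and $x_n\to x$, (Ergodicity) and (Scaling) give
\[\frac{Z(u_n+x_n\sqrt{u_n})-b_{u_n}}{a_{u_n}}\dto f(x)\Gamma+g(x).\]
We conclude by conditioning on the clock and using bounded convergence. Part (b) follows in the same way from Theorem~\ref{th:clock}(a), because $a_{u'}/a_u\to1$ when $u\to\infty$ and $u'/u\to1$. \qed

\section{Arbitrary kernels}\label{sec:A}
We assume (A) and $\E L^2<\infty$. In the arithmetic case, we rescale time so that the span is $1$, and we let $G=\{0,1,\ldots\}$ with counting measure $\lambda$. In the spread-out case, $G=[0,\infty)$ and $\lambda$ is Lebesgue measure. For a random function $F$ on $G$, write $\|F\|^2=\int\E F(a)^2\lambda(da)$. Note that $\|F(\cdot+x)\|\le\|F\|$ for $x\in G$.

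\subsection{Preliminary lemma}
We use one classical fact from renewal theory:
\begin{equation}\label{eq:nu}
\nu:=U-\lambda/m\quad\text{has finite total variation.}
\end{equation}
If $\varphi$ has an absolutely continuous component and a second moment, Rogozin \cite{Rog76} shows that, after subtracting a finite measure, $\nu$ has variation $o(x^{-2})$ on $[x,x+1)$; see also \cite{Sto66}. For spread-out $\varphi$, apply this to a suitable power $\varphi^{*k}$ and convolve with $\sum_{j<k}\varphi^{*j}$.

In the arithmetic case, $\Phi(z)=\sum_n\P(L>n)z^n$ has no zero in the closed unit disc. The generating function of $\nu$ is $\frac{m-\Phi(z)}{1-z}\cdot\frac1{m\Phi(z)}$. The first factor has summable coefficients because $\E L^2<\infty$, and the second by Wiener's lemma.

\begin{lemma}\label{lem:ren}
Let $F:G\to[0,K]$ be measurable, with $I=m^{-1}\int F\,d\lambda<\infty$. Then $\sum_{n\ge0}F(T_n)$ has mean $I+O(K)$ and variance at most $CK(I+K)$. The constants depend only on $\varphi$.
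\end{lemma}
\begin{proof}
The mean is $\int F\,dU$, so the first claim follows from \eqref{eq:nu}. Put $\bar F(a)=m^{-1}\int_{[a,\infty)}F\,d\lambda\le I$. Applying \eqref{eq:nu} twice, we bound the second moment by
\[2\iint F(a)F(a+x)\,U(dx)\,U(da)\le\frac2m\int F\bar F\,d\lambda+CK(I+K)\le I^2+C'K(I+K).\]
The squared mean is at least $I^2-CKI$.
\end{proof}

\subsection{A martingale}
Fix $t$. For $a<b$ in $G$, let
\[y(a)=\E Y(a,a+L),\qquad V(a)=\int y(a+x)\,U(dx),\qquad D(a,b)=Y(a,b)+V(b)-V(a).\]
These all vanish when $a>t$. Also $0\le y\le m$ and
\begin{equation}\label{eq:mean}
s(t)=V(0)=m^{-1}\int y\,d\lambda+O(1).
\end{equation}
With $\psi(a)=\int y(a+x)\nu(dx)$, we have
\[D(a,b)=Y(a,b)-m^{-1}\int_{[a,b)}y\,d\lambda+\psi(b)-\psi(a).\]
Hence, by \eqref{eq:nu} and Minkowski's inequality,
\begin{equation}\label{eq:D}
|D(a,a+\ell)|\le\ell+C,\qquad\|D(\cdot,\cdot+\ell)-Y(\cdot,\cdot+\ell)\|\le C(1+\ell)\|y\|.
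\end{equation}

Let $D_i=D(T_{i-1},T_i)$. Since $U=\delta_0+\varphi*U$, we have $\E D(a,a+L)=0$. The $D_i$ are therefore martingale differences for the filtration generated by $L_1,\ldots,L_i$ and $\Pi_t\cap[0,T_i)$. Their sum is $S(t)-s(t)$. The conditional variance of $D_i$ is $\mathsf v(T_{i-1})$, where $\mathsf v(a)=\E D(a,a+L)^2\le C$.

Set
\[d(\ell)=\|D(\cdot,\cdot+\ell)\|,\qquad\Sigma^2=1+\E\,d(L)^2=1+\int\mathsf v\,d\lambda.\]
Since $\sigma(t)^2=\int\mathsf v\,dU$, we get from \eqref{eq:nu} that
\begin{equation}\label{eq:Sigma}
\Sigma^2=m\,\sigma(t)^2+O(1).
\end{equation}
The following estimate is proved in Section~\ref{sec:long}.

\begin{proposition}\label{prop:long}
Suppose that $L$ is unbounded. There are constants $\ell_0$ and $C$, depending only on $\varphi$, such that $d(\ell)\le C\ell^{3/2}\Sigma$ for all $t$ and all $\ell\in G$ with $\ell\ge\ell_0$. If $\mu$ is steep, then $d(\ell)\le C\ell\,\Sigma$, where $C$ may now depend on $\mu$.
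\end{proposition}

Under (Mom), it follows that
\begin{equation}\label{eq:UI}
\E[d(L)^2;L>K]\le\eps(K)\Sigma^2\quad\text{for all }t,\qquad\text{where }\eps(K)\to0\text{ as }K\to\infty.
\end{equation}
This is trivially true when $L$ is bounded.

\subsection{Proof of Theorem~\ref{th:clock} in setting (A)}
We start with (b). By the martingale central limit theorem \cite[Corollary 3.1 and the remarks following it]{HH80}, it suffices to check that $\sigma^{-2}\sum_i\mathsf v(T_{i-1})\to1$ in probability, and that $\sum_i\E[D_i^2;|D_i|>\eta\sigma]=o(\sigma^2)$ for each $\eta>0$.

The first condition holds because $\sum_i\mathsf v(T_{i-1})$ has mean $\sigma^2$ and, by Lemma~\ref{lem:ren}, variance $O(1+\sigma^2)$. For the second, fix $K$. Once $\sigma$ is large, \eqref{eq:D} shows that $|D_i|>\eta\sigma$ forces $L_i>K$. By \eqref{eq:nu} and \eqref{eq:UI},
\[\sum_i\E[D_i^2;L_i>K]=\int\E[D(a,a+L)^2;L>K]\,U(da)\le\eps(K)\Sigma^2/m+C.\]
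Divide by $\sigma^2$, use \eqref{eq:Sigma}, and let $K\to\infty$.

To bound $\sigma^2$, choose $K$ with $\eps(K)\le1/2$. We have $Y(a,a+L)^2\le KY(a,a+L)$ when $L\le K$, and $\|y\|^2\le m\int y\,d\lambda$. So \eqref{eq:D} and \eqref{eq:mean} give
\[\Sigma^2/2\le1+\E[d(L)^2;L\le K]\le C(1+s(t)).\]

For (a), let $S_K=\sum_iY(T_{i-1},T_i)\one_{L_i\le K}$ and $y_K(a)=\E[Y(a,a+L);L\le K]$. The martingale sum $S_K-\sum_iy_K(T_{i-1})$ has variance at most $Ks(t)$. With Lemma~\ref{lem:ren}, this gives $\Var S_K\le C_K(1+s(t))$, which settles the case of bounded $L$.

If $L$ is unbounded, let $\pi(a)=\P(\Pi_t\cap[a,a+1)\ne\emptyset)$. For $a\ge1$ we have $y(a-1)\ge\P(L\ge2)\pi(a)$, so $\int\pi\,d\lambda\le C(1+s(t))$. Since $\E Y(a,a+\ell)\le\ell\sum_{0\le j<\ell}\pi(a+j)$, \eqref{eq:nu} yields
\[0\le\E[S(t)-S_K]\le C+C\,\E[L\lceil L\rceil;L>K]\,(1+s(t)).\]
Let $t\to\infty$ and then $K\to\infty$. \qed

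\subsection{Proof of Proposition~\ref{prop:const} in setting (A)}
(a) We have $Y(a,b)=\int_a^b\one\{\Pi_t\cap[u,b)\ne\emptyset\}\,du$. By Fubini's theorem,
\[\frac1m\int y\,d\lambda=\int_0^tdu\int_0^\infty\frac{\P(x<L\le x+u)}m\,\P(\Pi_t\cap[u,u+x)\ne\emptyset)\,dx.\]
Dropping the constraint $L\le x+u$ changes this by at most $\int_0^\infty\P(B>u)du=\E B<\infty$. The same is true of replacing $\Pi_t$ by $\Pi$. Now use \eqref{eq:void} and \eqref{eq:mean}.

(b) For $k\in\{1,2\}$, let $I_k=m^{-1}\int\E[Y(a,a+L)^k]\lambda(da)$. Replacing $\Pi_t$ by $\Pi\cap[1,t)$ affects $Y(a,a+L)$ only if $a<1$ or $a\le t<a+L$. It therefore changes $I_k$ and $\|y\|$ by $O(1)$, and we make this replacement.

Let $q(a,\ell)$ be the $dH$-mass of $[a,a+\ell)\cap[1,t)$, and let $Q=\|q(\cdot,1)\|^2$. Then $Q=O(1+\int_1^th_1^2)=o(H(t))$, and
\[\|q(\cdot,\ell)\|^2\le\lceil\ell\rceil^2Q,\qquad\int q(a,\ell)\lambda(da)\le\ell\,(H(t)-H(1)).\]
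Let $J_k(a,\ell)$ be the sum of $(x-a)^k$ over the Poisson points $x\in[a,a+\ell)\cap[1,t)$, counted with multiplicity. Since $Y(a,a+\ell)^k$ is the largest term of this sum,
\[0\le\E J_k(a,\ell)-\E Y(a,a+\ell)^k\le\ell^k\min\{q(a,\ell),q(a,\ell)^2\}.\]
Integrate this error against $\lambda(da)\varphi(d\ell)$. For $k=1$ the result is $O(Q)$. For $k=2$ it is $o(H(t))$, by dominated convergence. Next,
\[\frac1m\int\E J_k(a,L)\,\lambda(da)=\int_{[1,t)}\E[B^k;B\le x]\,dH(x).\]
For $k=2$ this is $\kappa_3H(t)+o(H(t))$. For $k=1$ it is $\kappa_2H(t)+O(1)$, because $h_1$ is bounded on $[1,\infty)$ and $\E B^2<\infty$.

The estimate for $s(t)=I_1+O(1)$ follows. Finally, $\|y\|\le O(1)+\E[L\lceil L\rceil]\sqrt Q=o(\sqrt{H(t)})$. So \eqref{eq:D} and \eqref{eq:Sigma} give $\sigma(t)^2=I_2+o(H(t))$. \qed

\section{Arbitrary run-length distributions}\label{sec:B}
We assume (B) and $\E L^2<\infty$. Let $h$ be monotone on $[u_0,\infty)$, with $u_0>0$ chosen so that $\inf_{u\geq u_0}h(u)>0$ if $\mu$ is steep. We replace $h(u)$ by $h(u\vee u_0)$ in all formulas, while keeping $H$ and $\Pi$. As $0\le c\le1$ and $|D_z|\le L$, this changes $s$ and $\sigma^2$ by $O(1)$, and it changes the integrals in the next statement by $o(1)$.

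\subsection{An infinitely divisible approximation}
Write $\chi(x)=e^{ix}-1-ix$ and $\phi(x)=\min\{|x|,x^2\}$, so that $|\chi|\le2\phi$.

\begin{proposition}\label{prop:id}
Let $t\to\infty$ along a sequence, let $r=r(t)\to\infty$, and suppose that $\int_0^t\E\phi(D_{h(u)}/r)\,du=O(1)$. Then, for each $\theta\in\mathbb R$,
\[\E\,e^{i\theta(S(t)-s(t))/r}-e^{\Psi_t}\to0,\qquad\text{where }\Psi_t=\frac1m\int_0^t\E\chi(\theta D_{h(u)}/r)\,du.\]
\end{proposition}

\begin{proof}
\emph{Renewal sums.} Any renewal measure is uniformly bounded on unit intervals. Splitting $[0,\infty)$ into such intervals and telescoping, we get, for monotone $F$,
\begin{equation}\label{eq:mono}
\int|F(a+\ell)-F(a)|\,U(da)\le C(1+\ell)(\sup F-\inf F).
\end{equation}
Also $\E L_\tau=\int\E[L;a\le t<a+L]\,U(da)\le C\,\E[L(1+L)]$.

For a complex function $F$, let $|F|_{BV}$ be the sum of its supremum norm and its total variation. Applying \eqref{eq:mono} to the variation function of $F$ gives
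\begin{equation}\label{eq:riem}
\E\Big|\sum_{i\le\tau}F(T_{i-1})L_i-\int_0^tF\Big|\le C|F|_{BV}.
\end{equation}
Apply this to $|F|^2$ and use that $L_i$ is independent of $T_{i-1}$ and of $\{i\le\tau\}$. We find that $\E\sum_{i\le\tau}|F(T_{i-1})|^2\le C(\int_0^t|F|^2+|F|_{BV}^2)$. This bounds the second moment of the martingale sum $\sum_{i\le\tau}F(T_{i-1})(L_i-m)$, and hence
\begin{equation}\label{eq:riem2}
\E\Big|\sum_{i\le\tau}F(T_{i-1})-\frac1m\int_0^tF\Big|\le C|F|_{BV}+C\Big(\int_0^t|F|^2\Big)^{1/2}.
\end{equation}

\emph{Freezing the kernel.} Let $\e_i$ be i.i.d.\ standard exponential variables, independent of the run-lengths. By \eqref{eq:void}, the $Y_i$ in \eqref{eq:S} can be realised as $(L_i-\rho_i)_+$, where $\rho_i=\inf\{x:H(T_i)-H(T_i-x)\ge\e_i\}$.

If $T_{i-1}\ge u_0$, monotonicity of $h$ places $Y_i$ between $\hat Y_i:=(L_i-\e_i/h(T_{i-1}))_+$ and $(L_i-\e_i/h(T_i))_+$. For fixed $\ell$, the function $a\mapsto\E(\ell-\e/h(a))_+$ is monotone with values in $[0,\ell]$. So \eqref{eq:mono} gives
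\[\E\sum_{i:\,T_{i-1}\ge u_0}|Y_i-\hat Y_i|\le C\,\E[L(1+L)]<\infty.\]
Only finitely many runs start before $u_0$. Put $\hat D_i=\hat Y_i-c(h(T_{i-1}))L_i$. By \eqref{eq:S}, the bound on $\E L_\tau$, and \eqref{eq:riem} with $F=c\circ h$, the difference $S(t)-s(t)-\sum_{i\le\tau}\hat D_i$ is tight. It is thus enough to study $\sum_{i\le\tau}\hat D_i$.

\emph{Characteristic functions.} We use the principle of conditioning \cite{Jak86}. Since $\Psi_t$ is bounded, we may pass to a subsequence and assume that $\Psi_t\to\Psi$. As $D_z$ is centred,
\[k(u):=\E\chi(\theta D_{h(u)}/r)=\E e^{i\theta D_{h(u)}/r}-1.\]
Since $Y_z$ increases with $z$, we have $\E|D_z-D_{z'}|\le2m|c(z)-c(z')|$. Hence $|k|_{BV}=O(1/r)$. By hypothesis $\int_0^t|k|=O(1)$, so $\int_0^t|k|^2\to0$.

By \eqref{eq:riem2} and the bound preceding it, $\sum_{i\le\tau}k(T_{i-1})\to\Psi$ and $\sum_{i\le\tau}|k(T_{i-1})|^2\to0$ in probability. So the products $P_n=\prod_{i\le n}(1+k(T_{i-1}))$ satisfy $P_\tau\to e^\Psi$ in probability.

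The sequence $|P_n|$ is predictable and non-increasing. Therefore $\tau'=\max\{n\le\tau:|P_n|\ge|e^\Psi|/2\}$ is a stopping time, and $\P(\tau'=\tau)\to1$. Stopped at $\tau'$, the process $P_n^{-1}\exp(i\theta\sum_{j\le n}\hat D_j/r)$ is a martingale with mean $1$, bounded by $2/|e^\Psi|$. Bounded convergence gives $\E\exp(i\theta\sum_{j\le\tau}\hat D_j/r)\to e^\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:clock} and Proposition~\ref{prop:const} in setting (B)}
Given $L$, the variable $Y_z$ has density $ze^{-z(L-x)}$ on $(0,L)$, and its remaining mass is at $0$. In particular $c(z)=m^{-1}\E\int_0^L(1-e^{-zx})dx\asymp\min\{z,1\}$.

For Theorem~\ref{th:clock}(a), we use
\[\E[D_z^2;L\le K]\le2Km\,c(z),\qquad\E[|D_z|;L>K]\le C\,c(z)\,\E[L+L^2;L>K].\]
Letting $t\to\infty$ and then $K\to\infty$ shows that $\int_0^t\E\phi(D_{h(u)}/s(t))du\to0$. Proposition~\ref{prop:id} with $r=s(t)$ concludes.

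For (b), note that $\Var\min\{x,\e\}\asymp\min\{x^3,1\}$ for $x>0$. Hence
\begin{equation}\label{eq:wlow}
m\,w(z)\ge\E\Var(Y_z\mid L)\ge C^{-1}\E\min\{zL^3,z^{-2}\}\ge C'^{-1}\min\{z,z^{-2}\}.
\end{equation}
We have two upper bounds. The first uses the density of $Y_z$. The second uses $D_z=(1-c(z))L-\min\{L,\e/z\}$ and $1-c(z)\le1/(mz)$. They read
\[\E[D_z^2\mid L]\le zL^3+Cz^2L^2,\qquad\E[D_z^2\mid L]\le Cz^{-2}(1+L^2).\]
If $\E L^3<\infty$, we apply the first for $z\le1$ and the second for $z>1$. If $\mu$ is steep, then $h$ is bounded below and the second is enough. In both cases, uniformly for $z$ in the range of $h$,
\[w(z)\le Cc(z),\qquad\E[D_z^2;L>K]\le\eps(K)w(z),\qquad\text{where }\eps(K)\to0.\]
The first inequality gives $\sigma^2=O(1+s)$. Since $|D_z|\le L$, the second gives Lindeberg's condition
\begin{equation}\label{eq:lind}
\int_0^t\E[D_{h(u)}^2;|D_{h(u)}|>\eta\sigma]\,du=o(\sigma^2)\qquad\text{for each }\eta>0.
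\end{equation}
With $r=\sigma$, Taylor's formula yields $\Psi_t\to-\theta^2/2$, and Proposition~\ref{prop:id} applies.

Finally, if $\E L^3<\infty$, then $c(z)=\kappa_2z+O(z^2)$ and $w(z)\sim\kappa_3z$ as $z\to0$. Under the hypotheses of Proposition~\ref{prop:const}(b), $h$ decreases to $0$ and $h(u+1)\le h_1(u)$ for large $u$. Integrating proves that proposition. \qed

\section{Proof of Theorems~\ref{th:sharp} and~\ref{th:heavy}}\label{sec:sharp}

\subsection{Proof of Theorem~\ref{th:sharp}(a)}
It is enough to show that $\E e^{i\theta S(t)/\sqrt{H(t)}}\to0$ for each $\theta\ne0$. Fix $K$ and condition on the run-lengths, so that the $Y_i$ in \eqref{eq:S} are independent.

Suppose that $L_i\le K$ and that $T_{i-1}$ exceeds a large constant $u_1$. Given the run-lengths,
\[\Var Y_i\ge\P(Y_i=0)\,\E Y_i^2\ge e^{-2Kh(T_{i-1})}h(T_i)L_i^3/3\ge h(T_i)L_i^3/4.\]
Symmetrise $Y_i$ and use $1-\cos x\ge x^2/3$ on $[-1,1]$. For $t$ large, this gives
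\[\big|\E e^{i\theta Y_i/\sqrt{H(t)}}\big|\le\exp\Big(-\frac{\theta^2h(T_i)L_i^3}{12H(t)}\Big).\]
By the strong law, $\sum_{T_i\le u}L_i^3\one_{L_i\le K}\sim u\,\E[L^3;L\le K]/m$. Since $h$ is eventually non-increasing and $H\to\infty$, integration by parts gives, almost surely,
\[\sum_{i<\tau,\ T_{i-1}>u_1}h(T_i)L_i^3\one_{L_i\le K}\sim H(t)\,\E[L^3;L\le K]/m.\]
Hence $\limsup_t|\E e^{i\theta S(t)/\sqrt{H(t)}}|\le\exp(-\theta^2\E[L^3;L\le K]/(12m))$. Let $K\to\infty$. \qed

\subsection{Proof of Theorem~\ref{th:sharp}(b)}
Let $L$ be uniform on $\{1,\xi\}$, where $\xi=1+\sum_{k\ge1}10^{-k!}$. There are infinitely many fractions $p/q$ with $0<|\xi-p/q|<q^{-3}$. For such a fraction, put
\[\omega=\frac{1+\xi}{p+q}\sim\frac1q,\qquad\eta=\frac{p-q\xi}{p+q}.\]
Then $1=q\omega+\eta$, $\xi=p\omega-\eta$ and $0<|\eta|\le\omega q^{-2}$. Therefore $T_n\equiv|\eta|W_n$ modulo $\omega$, where $W$ is a simple symmetric random walk. We choose the kernel so that it detects the sign of $W_n$.

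Set $t_0=1$. Choose such fractions $p_j/q_j$ successively with $q_j\ge j\,t_{j-1}+1$, and let $t_j=q_j^3$. We drop the index $j$ from $q,\omega,\eta$ and $W$. Call the intervals $(k\omega-|\eta|/2,k\omega)$, $k\in\mathbb N$, \emph{windows}.

On $(t_{j-1},t_j]$, let $h$ be zero outside the windows and constant on their union. Take the constant so large that, with probability at least $1-1/j$, a Poisson process of intensity $h$ meets every window contained in $(t_{j-1},t_j]$. Let $M(u)=u$ on $[0,1]$ and $M(u)=\exp\int_1^uh$ for $u\geq1$. Then $\mu=M'$ is locally bounded, and $\Pi$ has intensity $h$ on $(1,\infty)$.

With probability tending to $1$, all these windows meet $\Pi$, and $\max_{n\le t_j}|W_n|\le q^{7/4}$. On this event, consider $T_n\in(t_{j-1}+1,t_j]$; note that $n\le t_j$. If $W_n\ge0$, then $T_n$ lies at or just after the right end of a window. If $W_n<0$, it lies just before a window. The distance from $T_n$ back to the previous point of $\Pi$ is thus
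\[\omega\big(\one_{W_n<0}+O(q^{-1/4})\big).\]
For large $j$ this is less than $L_n$, so it equals $L_n-Y_n$. By \eqref{eq:S} with $t=t_j$,
\[t_j-S(t_j)=\sum_{n<\tau}(L_n-Y_n)=\omega\,\#\{n<\tau:W_n<0\}+O(\omega t_jq^{-1/4})+O(t_{j-1}+1).\]
Now $\omega t_j\sim q^2=t_j^{2/3}$, $t_{j-1}=o(q^2)$, and $\tau\sim t_j/m$ almost surely. The arcsine law for the time that $W$ spends below $0$ gives the result. \qed

\subsection{Proof of Theorem~\ref{th:heavy}}
We keep the conventions of Section~\ref{sec:B}, so that $\int_0^th=H(t)+O(1)$.

(a) Let $r=r(t)=H(t)^{1/(p-1)}$. The hypothesis gives $H(t)=o(t^{1-1/p})$, hence $h(t)r(t)\to0$. It follows that, for each $\eps>0$, $h(u)r(t)\to0$ uniformly over those $u\le t$ with $H(u)\ge\eps H(t)$.

On $(0,\infty)$, the measure $\int_0^t\P(Y_{h(u)}/r\in\cdot)\,du$ has density
\[n_t(x)=r\,\P(L>rx)\int_0^th(u)\,\E\big[e^{-h(u)(L-rx)}\,\big|\,L>rx\big]\,du.\]
We have $n_t(x)\le Cx^{-p}$. Given $L>rx$, the ratio $L/r$ is tight, so $n_t(x)\to x^{-p}$. As $\phi(x)x^{-p}$ is integrable, dominated convergence gives
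\[\int_0^t\E\phi(Y_{h(u)}/r)\,du=O(1),\qquad\int_0^t\E\chi(\theta Y_{h(u)}/r)\,du\to\int_0^\infty\chi(\theta x)x^{-p}dx.\]

It remains to replace $Y_z$ by $D_z=Y_z-c(z)L$. We have $c(z)\le Cz$, $\int_0^th^2=o(H(t))$ and $r^2\ge H(t)$. So the hypothesis of Proposition~\ref{prop:id} holds. Moreover, $|\chi(x-x')-\chi(x)|\le|x'|(\min\{2,|x|\}+|x'|)$ and $\P(Y_z>0\mid L)\le zL$. Therefore
\[\E|\chi(\theta D_z/r)-\chi(\theta Y_z/r)|\le Cz^2\big(r^{-1}\E[L^2\min\{1,L/r\}]+r^{-2}\big)\le Cz^2r^{1-p}=Cz^2/H(t).\]
With $z=h(u)$, the integral of this bound over $[0,t]$ tends to $0$. Proposition~\ref{prop:id} concludes.

(b) By \eqref{eq:wlow}, $w(z)\ge C^{-1}z^{-2}\P(L>1/z)\ge C'^{-1}z^{p-2}$ for bounded $z$. Hence $\sigma^2\ge C^{-1}t\,h(t)^{p-2}\to\infty$. Since $|D_z|\le L$, the left-hand side of \eqref{eq:lind} is at most $t\,\E[L^2;L>\eta\sigma]\le C_\eta t\sigma^{2-p}$. Finally,
\[t\sigma^{-p}\le C\,(t\,h(t)^p)^{-(p-2)/2}\to0.\]
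So \eqref{eq:lind} holds, and Proposition~\ref{prop:id} with $r=\sigma$ concludes. \qed

\section{Proof of Proposition~\ref{prop:long}}\label{sec:long}
We return to the setting and notation of Section~\ref{sec:A}.

\subsection{Main steps of the proof}
By the definition of $\Sigma$, we have $d(\ell)=O(\Sigma)$ for most run-lengths $\ell$. We cut a long run into such good pieces. The corrector $V$ telescopes, and what remains is a sum of non-negative defects. All defects are controlled by a single one. That one is $O(\Sigma)$, because some good run-length can itself be cut into good pieces.

\subsection{Preliminary lemmas}
\begin{lemma}\label{lem:sum}
There are $\eps_0>0$, $K_1\ge1$, $\ell_0$ and $C$, depending only on $\varphi$, with the following property. If $\mathcal E\subset G$ is a Borel set with $\varphi(\mathcal E)\ge1-\eps_0$, then every $\ell\in G$ with $\ell\ge\ell_0$ is a sum of at most $C\ell$ elements of $\mathcal E\cap(0,K_1]$.
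\end{lemma}
\begin{proof}
In the arithmetic case, choose finitely many atoms of $\varphi$ with greatest common divisor $1$, and take $\eps_0$ smaller than each of their masses. These atoms belong to $\mathcal E$, and every large integer is a sum of them.

In the spread-out case, some $\varphi^{*k}$ dominates $\eta\lambda$ on an interval $J=[x_0,x_0+x_1]$, with $\eta,x_0,x_1>0$. Indeed, the convolution square of a bounded integrable density is continuous. We may assume that $\mathcal E\subset(0,\infty)$ is $\sigma$-compact. Let $\mathcal E_k$ be the set of sums of $k$ elements of $\mathcal E$. Then $\lambda(J\setminus\mathcal E_k)\le k\eps_0/\eta$, which is less than $x_1/4$ if $\eps_0$ is small.

For $x\in J':=[2x_0+x_1/2,\,2x_0+3x_1/2]$, the interval $J\cap(x-J)$ has length at least $x_1/2$. It therefore contains a point $x'$ with $x'\in\mathcal E_k$ and $x-x'\in\mathcal E_k$. So each element of $J'$ is a sum of $2k$ elements of $\mathcal E$, all at most $x_0+x_1$. Every large $\ell$ is a sum of $O(\ell)$ elements of $J'$.
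\end{proof}

For $b>0$, let $\rho(b)=b-\sup(\Pi_t\cap[0,b))$, and let $\rho(0)=0$. Define the \emph{defect}
\[\Delta_{p,q}(b)=\min\{p,\rho(b)\}\,\one\{\Pi_t\cap[b,b+q)\ne\emptyset\},\]
which is non-decreasing in $p$ and in $q$.

\begin{lemma}\label{lem:defect}
For $0\le a<b<b'$,
\begin{equation}\label{eq:defect}
Y(a,b')=Y(a,b)+Y(b,b')+\Delta_{b-a,\,b'-b}(b).
\end{equation}
For $p\ge1$ and $q>0$, we have $\|\Delta_{p,q}\|\le p\lceil q\rceil^{1/2}\|\Delta_{1,1}\|$. If $\mu$ is steep, we also have $\|\Delta_{p,q}\|\le Cp\,(1+\|\Delta_{1,1}\|)$.
\end{lemma}
\begin{proof}
If $\Pi_t$ misses $[b,b')$, both sides of \eqref{eq:defect} equal $Y(a,b)$. Otherwise $Y(a,b')=b-a+Y(b,b')$, while $b-a-Y(a,b)=\min\{b-a,\rho(b)\}$. This proves \eqref{eq:defect}.

Suppose that $\Pi_t$ meets $[b,b+q)$. Let $j$ be the least non-negative integer such that it meets $[b+j,b+j+1)$. Then $j<q$ and $\rho(b+j)\ge\rho(b)$. Thus $\Delta_{p,q}(b)^2\le p^2\sum_{0\le j<q}\Delta_{1,1}(b+j)^2$, which gives the first bound.

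If $\mu$ is steep, there are integers $b_0,q_0$ and a number $\eta>0$ such that $\P(\Pi_t\cap[b,b+q_0)\ne\emptyset)\ge\eta$ for $b_0\le b\le t$. This event is independent of $\rho(b)$, and all defects vanish for $b>t$. Hence $\|\Delta_{1,\infty}\|^2\le b_0+\eta^{-1}\|\Delta_{1,q_0}\|^2$. The second bound follows from the first, since $\Delta_{p,q}\le p\Delta_{1,\infty}$.
\end{proof}

\subsection{End of the proof}
Take the constants of Lemma~\ref{lem:sum}, and increase $\ell_0$ so that $\ell_0\ge K_1+2$. Since $L$ is unbounded, there is $K_0$ with $\varphi([\ell_0,K_0])>0$. Decrease $\eps_0$ so that it is smaller than this mass. All these choices depend only on $\varphi$. Let
\[\mathcal E=\{\ell\in G\setminus\{0\}:d(\ell)\le\Sigma/\sqrt{\eps_0}\}.\]
By Markov's inequality, $\varphi(\mathcal E)\ge1-\eps_0$.

Let $\ell\ge\ell_0$ be in $G$. Write $\ell=\ell_1+\cdots+\ell_n$ with $n\le C\ell$ and $\ell_j\in\mathcal E\cap(0,K_1]$. Put $x_0=0$ and $x_j=\ell_1+\cdots+\ell_j$, and define
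\[N(a)=Y(a,a+\ell)-\sum_{j=1}^nY(a+x_{j-1},a+x_j).\]
The terms in $V$ telescope, so
\begin{equation}\label{eq:split}
D(a,a+\ell)=\sum_{j=1}^nD(a+x_{j-1},a+x_j)+N(a).
\end{equation}
The sum on the right has norm at most $\sum_jd(\ell_j)\le C\ell\,\Sigma$.

We first apply this to a length $\ell\in\mathcal E\cap[\ell_0,K_0]$, which exists by the choice of $\eps_0$. Then $d(\ell)\le C\Sigma$, so \eqref{eq:split} gives $\|N\|\le C\Sigma$. Some partial sum $x_j$ lies in $[1,K_1+1]\subset[1,\ell-1]$. By \eqref{eq:defect}, $Y$ is superadditive, and hence
\[N(a)\ge Y(a,a+\ell)-Y(a,a+x_j)-Y(a+x_j,a+\ell)\ge\Delta_{1,1}(a+x_j)\ge0.\]
Since $\Delta_{1,1}\le1$ and $\Sigma\ge1$, we obtain
\begin{equation}\label{eq:key}
\|\Delta_{1,1}\|^2\le x_j+\|N\|^2\le C\Sigma^2.
\end{equation}

Now let $\ell\ge\ell_0$ be arbitrary. Repeated use of \eqref{eq:defect} gives
\[N(a)=\sum_{j=1}^{n-1}\Delta_{\ell_j,\,\ell-x_j}(a+x_j),\qquad\text{so that}\qquad\|N\|\le C\ell\,\|\Delta_{K_1,\ell}\|.\]
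By Lemma~\ref{lem:defect} and \eqref{eq:key}, $\|N\|\le C\ell^{3/2}\Sigma$ in general, and $\|N\|\le C\ell\,\Sigma$ if $\mu$ is steep. Inserting these bounds in \eqref{eq:split} proves Proposition~\ref{prop:long}. \qed

\begin{thebibliography}{MUB19}
\bibitem[AM26]{AM26} W.~Armfield and C.~Mailler, \emph{Localisation of the monkey walk with an ``impurity'' at the origin}, arXiv:2610.21864.
\bibitem[BeM26]{BeM26} J.~Bertoin and M.~Minchev, \emph{Preferential relocations enhance survival for Markov chains with killing}, arXiv:2605.29030.
\bibitem[BEM17]{BEM17} D.~Boyer, M.~R. Evans and S.~N. Majumdar, \emph{Long time scaling behaviour for diffusion with resetting and memory}, J. Stat. Mech. (2017), 023208.
\bibitem[BM21]{BM21} E.-S. Boci and C.~Mailler, \emph{Large deviations principle for a stochastic process with random reinforced relocations}, arXiv:2105.02633.
\bibitem[BM24]{BM24} E.-S. Boci and C.~Mailler, \emph{Central limit theorems for the monkey walk with steep memory kernel}, arXiv:2409.02861.
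\bibitem[BSS14]{BSS14} D.~Boyer and C.~Solis-Salas, \emph{Random walks with preferential relocations to places visited in the past and their application to biology}, Phys. Rev. Lett. \textbf{112} (2014), 240601.
\bibitem[HH80]{HH80} P.~Hall and C.~C. Heyde, \emph{Martingale limit theory and its application}, Academic Press, 1980.
\bibitem[Jak86]{Jak86} A.~Jakubowski, \emph{Principle of conditioning in limit theorems for sums of random variables}, Ann. Probab. \textbf{14} (1986), 902--915.
\bibitem[MUB19]{MUB19} C.~Mailler and G.~Uribe Bravo, \emph{Random walks with preferential relocations and fading memory: a study through random recursive trees}, J. Stat. Mech. (2019), 093206; arXiv:1810.02735.
\bibitem[Rog76]{Rog76} B.~A. Rogozin, \emph{Asymptotics of renewal functions}, Teor. Veroyatnost. i Primenen. \textbf{21} (1976), 689--706; English translation in Theory Probab. Appl. \textbf{21}, 669--686.
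\bibitem[Sto66]{Sto66} C.~Stone, \emph{On absolutely continuous components and renewal theory}, Ann. Math. Statist. \textbf{37} (1966), 271--275.
\bibitem[SV05]{SV05} S.~Sethuraman and S.~R.~S. Varadhan, \emph{A martingale proof of Dobrushin's theorem for non-homogeneous Markov chains}, Electron. J. Probab. \textbf{10} (2005), 1221--1235.
\end{thebibliography}

\end{document}
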